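\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\def\R{\mathbb{R}}
\def\NN{\mathbb{N}}
\def\D{\mathcal{D}}

\begin{document}

\title[A Gagliardo-Nirenberg type inequality]{A short proof of a Gagliardo-Nirenberg type inequality in Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the inequality of Kolyada and P\'erez L\'azaro which estimates a Lorentz norm of a function by a Sobolev-Lorentz norm and a homogeneous Besov norm of negative order. All parameters are covered, including derivatives in $L^1$. The main point is to choose the time in the heat semigroup according to the level sets of $t^{1/p}f^{**}(t)$ in the measure $dt/t$. Since this measure is dilation invariant, no discretization or regularization of sequences is needed.
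\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of an inequality which controls a Lorentz norm of a function through its derivatives and a Besov norm of negative order.

Such inequalities arose as improvements of the Sobolev embedding. Wavelet methods, developed in \cite{CMO,CDPX,CDDD}, led to the estimate
\begin{equation*}
\|f\|_{n/(n-1)}\le c\|\nabla f\|_1^{1-1/n}\|f\|_{\dot B^{1-n}_{\infty,\infty}}^{1/n},\qquad n\ge2 .
\end{equation*}
Ledoux \cite{Led} replaced wavelets by the heat semigroup and truncations, and obtained
\begin{equation}\label{ledoux}
\|f\|_q\le c\|\nabla f\|_p^{p/q}\|f\|_{\dot B^{p/(p-q)}_{\infty,\infty}}^{1-p/q},\qquad 1\le p<q<\infty .
\end{equation}
For $p>1$, Mart\'in and Milman \cite{MM} derived (\ref{ledoux}) from a pointwise inequality between rearrangements.

Kolyada and P\'erez L\'azaro \cite[Theorem 4.1]{KPL} extended (\ref{ledoux}) to Lorentz norms, to derivatives of any order $r\in\NN$, and to general Besov spaces of order $s<0$. They proved that
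\begin{equation}\label{main_intro}
\|f\|_{p,q}\le c\|\D^rf\|_{p_1,q_1}^{1-\theta}\|f\|_{\dot B^s_{p_2,q_2}}^{\theta},\qquad \theta=\frac r{r-s},
\end{equation}
where $\D^rf=\sum_{|\nu|=r}|D^\nu f|$, $p_1\ne p_2$, and
\begin{equation*}
\frac1p=\frac{1-\theta}{p_1}+\frac\theta{p_2},\qquad \frac1q=\frac{1-\theta}{q_1}+\frac\theta{q_2}.
\end{equation*}
The endpoint $p_1=q_1=1$ is allowed; the exact conditions are given in Theorem \ref{main} below.

Related inequalities, with Besov or Triebel-Lizorkin norms in place of the Sobolev norm, can be found in \cite{BC,CL,BKO}. Cinti and Otto \cite{CO} adapted Ledoux's method to an $L^1$ gradient paired with the $\dot H^{-1}$ norm. We know of no proof of (\ref{main_intro}) in its full range other than the original one.

That proof starts from an estimate of $f^{**}(2^{-j})$ which contains a free heat time. Most of its length is then spent on three tasks, and we treat each of them differently.

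The principal task is to choose the time so as to reach the exponent $q$. In \cite{KPL}, two sequences are replaced by slowly varying majorants, a time is selected for each $j$ by balancing them, and the selection is shown to have bounded multiplicity. We make a separate choice for each \emph{level} of the function $t^{1/p}f^{**}(t)$. On a given level set the choice is just a dilation of the variable $t$, and it preserves the measure $dt/t$. The result follows by integrating an inequality between three distribution functions (Lemma \ref{levels}).

The second task is to sum the gradient over the layers of $f$. In \cite{KPL} this takes two lemmas on Lorentz norms, for $q_1\le p_1$ and for $q_1>p_1$. Here it is Hardy's inequality if $p_1>1$ and Tonelli's theorem if $p_1=1$.

The third task is to show that $\|f\|_{p,q}$ is finite, so that an error term can be absorbed. In \cite{KPL} this requires a weak-type inequality and a second pass through the argument with finite sums. We work instead with a heat regularization of $f$, for which finiteness is immediate.

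Section 2 fixes the notation and recalls some standard facts. Two lemmas are proved in Section 3, and inequality (\ref{main_intro}) is deduced from them in Section 4. No result of \cite{KPL} is assumed.

Several ideas are borrowed. Truncation at two widely separated heights, followed by absorption of the error, is due to Ledoux \cite{Led}. Its formulation through rearrangements and the reduction to first derivatives come from \cite{KPL}; in particular, (\ref{basic}) below is a continuous version of an estimate obtained there. Letting a splitting parameter depend on the level is the classical device of Marcinkiewicz, which \cite{Led} applies to the level sets of $f$ in $\R^n$. We apply it on the group $(\R_+,dt/t)$.

\section{Definitions and basic properties}

Functions are real-valued; complex functions are handled through their real and imaginary parts. The letter $c$ stands for constants which depend only on $n$ and the indices. We write $p'=p/(p-1)$ and $a_+=\max(a,0)$. Let $\mu$ be the measure $dt/t$ on $\R_+=(0,\infty)$, and let $\|\cdot\|_{(q)}$ be the norm of $L^q(\mu)$.

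For a measurable function $f$ on $\R^n$, put
\begin{gather*}
f^*(t)=\inf\{y>0:|\{|f|>y\}|\le t\},\\
f^{**}(t)=\frac1t\int_0^tf^*(u)\,du=\frac1t\sup_{|E|=t}\int_E|f(x)|\,dx
\end{gather*}
(see \cite[Ch. 2]{BS}). Then $|\{|f|>f^*(t)\}|\le t$. The last formula for $f^{**}$ shows that $f\mapsto f^{**}(t)$ is subadditive, and that
\begin{equation}\label{elementary}
f^{**}(t)\le t^{-1/p}\|f\|_p\quad(1\le p\le\infty),\qquad (K*f)^{**}(t)\le\|K\|_1f^{**}(t).
\end{equation}

The Lorentz space $L^{p,q}$ is defined by the quasinorm $\|f\|_{p,q}=\|t^{1/p}f^*(t)\|_{(q)}$, so that $L^{p,p}=L^p$. We call a pair $(p,q)$ \emph{admissible} if $1<p<\infty$ and $1\le q\le\infty$, or $p=q=1$, or $p=q=\infty$. For admissible pairs with $p>1$, Hardy's inequality gives
\begin{equation}\label{hardy}
\|f\|_{p,q}\le\|t^{1/p}f^{**}(t)\|_{(q)}\le p'\|f\|_{p,q}
\end{equation}
(see \cite[Ch. 4, Lemma 4.5]{BS}). For every admissible pair we have
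\begin{equation}\label{admissible}
f^{**}(t)\le ct^{-1/p}\|f\|_{p,q},\qquad \|K*f\|_{p,q}\le c\|K\|_1\|f\|_{p,q}.
\end{equation}
This is clear for $p=1$, and for $p>1$ it follows from (\ref{elementary}), (\ref{hardy}) and the monotonicity of $f^{**}$. The space $W^r_{p,q}$ consists of the functions whose weak derivatives of orders $0,\dots,r$ lie in $L^{p,q}$.

Let $G_h(x)=(4\pi h)^{-n/2}e^{-|x|^2/(4h)}$ and $P_hf=G_h*f$. If $g$ is bounded and locally Lipschitz, then $\|g-g(\cdot-y)\|_1\le|y|\,\|\nabla g\|_1$. Since $\int|y|^2G_h(y)\,dy=2nh$, averaging in $y$ yields
\begin{equation}\label{poincare}
\|g-P_hg\|_1\le\sqrt{2nh}\,\|\nabla g\|_1 .
\end{equation}

For $s<0$ and $1\le p,q\le\infty$, we use the same thermic Besov norm as in \cite[Section 4]{KPL},
\begin{equation*}
\|f\|_{\dot B^s_{p,q}}=\bigl\|h^{-s/2}\|P_hf\|_p\bigr\|_{(q)} .
\end{equation*}
The quantity $\|P_hf\|_p$ is non-increasing in $h$. Hence, if $f\in\dot B^s_{p,q}$, it is finite for all $h>0$, and $\|P_\varepsilon f\|_{\dot B^s_{p,q}}\le\|f\|_{\dot B^s_{p,q}}$ for all $\varepsilon>0$. Moreover,
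\begin{equation}\label{semigroup}
D^\nu P_{2h}f=(D^\nu G_h)*P_hf,\qquad \|D^\nu G_h\|_1=c\,h^{-|\nu|/2},
\end{equation}
and therefore
\begin{equation}\label{lifting}
\|D^\nu f\|_{\dot B^{s-|\nu|}_{p,q}}\le c\|f\|_{\dot B^s_{p,q}} .
\end{equation}

\section{Auxiliary propositions}

The first lemma is a form of H\"older's inequality in which one of the two functions is dilated by the free parameter.

\begin{lem}\label{levels}
Let $0<\theta<1$, $d\in\R\setminus\{0\}$, $1\le q_1,q_2\le\infty$, and $1/q=(1-\theta)/q_1+\theta/q_2$. Let $A\in L^{q_1}(\mu)$, $B\in L^{q_2}(\mu)$ and $\Phi$ be non-negative measurable functions such that
\begin{equation}\label{hyp}
\Phi(t)\le\tau^{\theta d}A(t)+\tau^{(\theta-1)d}B(\tau t)\quad\text{for all }t,\tau>0 .
\end{equation}
Then $\|\Phi\|_{(q)}\le4\|A\|_{(q_1)}^{1-\theta}\|B\|_{(q_2)}^{\theta}$.
\end{lem}

\begin{proof}
For $\alpha,\beta>0$, choose $\tau$ with $\tau^d=\beta/\alpha$. Then (\ref{hyp}) reads
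\begin{equation*}
\Phi(t)\le\alpha^{1-\theta}\beta^\theta\left(\frac{A(t)}\alpha+\frac{B(\tau t)}\beta\right).
\end{equation*}
As $\mu$ is dilation invariant, we get
\begin{equation}\label{distribution}
\mu\{\Phi>2\alpha^{1-\theta}\beta^\theta\}\le\mu\{A>\alpha\}+\mu\{B>\beta\}.
\end{equation}

Fix $a>\|A\|_{(q_1)}$ and $b>\|B\|_{(q_2)}$, and put $M=a^{1-\theta}b^\theta$. It suffices to show that $\|\Phi\|_{(q)}\le4M$. If $q=\infty$, then $q_1=q_2=\infty$, and we take $\alpha=a$, $\beta=b$. If $q<\infty$, we take $\alpha=ay^{1/q_1}$, $\beta=by^{1/q_2}$ and integrate over $y>0$:
\begin{equation*}
\left(\frac{\|\Phi\|_{(q)}}{2M}\right)^q\le\int_0^\infty\mu\{A>ay^{1/q_1}\}\,dy+\int_0^\infty\mu\{B>by^{1/q_2}\}\,dy .
\end{equation*}
The first integral equals $(\|A\|_{(q_1)}/a)^{q_1}\le1$ if $q_1<\infty$, and it vanishes if $q_1=\infty$. Likewise, the second one is at most $1$. Thus $\|\Phi\|_{(q)}\le2^{1+1/q}M\le4M$.
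\end{proof}

The second lemma estimates $f^{**}(t)$ using the gradient only on a layer where $|f|$ is close to $f^*(t)$.

\begin{lem}\label{layer}
Let $f\in C^1(\R^n)\cap(L^1+L^\infty)$ and $N>1$. Set
\begin{equation*}
H_t=\{x:f^*(Nt)<|f(x)|<f^*(t/N)\},\qquad I(t)=\int_{H_t}|\nabla f(x)|\,dx .
\end{equation*}
Then, for all $t,h>0$,
\begin{equation}\label{basic}
f^{**}(t)\le\sqrt{2nh}\,\frac{I(t)}t+(P_hf)^{**}(t)+2f^{**}(Nt)+\frac2Nf^{**}(t/N).
\end{equation}
Moreover, for any admissible pair $(p,q)$,
\begin{equation}\label{gradient}
\|t^{1/p-1}I(t)\|_{(q)}\le L\|\nabla f\|_{p,q},
\end{equation}
where $L=Np'$ if $p>1$ and $L=2\log N$ if $p=1$.
\end{lem}

\begin{proof}
Fix $t$, and let $\alpha=f^*(Nt)$ and $\beta=f^*(t/N)$. Write $f=g+v$, where
\begin{equation*}
g=\bigl(\min(|f|,\beta)-\alpha\bigr)_+\operatorname{sign}f,\qquad |v|=\min(|f|,\alpha)+(|f|-\beta)_+ .
\end{equation*}
The function $g$ is bounded and locally Lipschitz, and $\nabla g=\nabla f$ on the open set $H_t$. Outside $H_t$ it takes at most three values, so $\nabla g=0$ almost everywhere there. Hence $\|\nabla g\|_1=I(t)$. Next, $\|(|f|-\beta)_+\|_1\le\int_0^{t/N}f^*(u)\,du$, and therefore
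\begin{equation*}
v^{**}(t)\le f^{**}(Nt)+\frac1Nf^{**}(t/N).
\end{equation*}
Now (\ref{basic}) follows from the identity
\begin{equation*}
f=(g-P_hg)+P_hf+(v-P_hv),
\end{equation*}
because $(g-P_hg)^{**}(t)\le\sqrt{2nh}\,I(t)/t$ and $(v-P_hv)^{**}(t)\le2v^{**}(t)$ by (\ref{elementary}) and (\ref{poincare}).

Since $|H_t|\le Nt$, we have $I(t)\le Nt\,|\nabla f|^{**}(t)$. For $p>1$, this and (\ref{hardy}) give (\ref{gradient}). Let $p=q=1$. If $x\in H_t\cap H_u$, then $f^*(Nt)<f^*(u/N)$, whence $u<N^2t$. Thus $\mu\{t:x\in H_t\}\le2\log N$ for every $x$, and (\ref{gradient}) follows from Tonelli's theorem.
\end{proof}

\section{Inequalities with Sobolev norms}

The following is \cite[Theorem 4.1]{KPL}. The statement there also requires $q_2=\infty$ when $p_2=\infty$, a condition which we do not need.

\begin{teo}\label{main}
Let $1\le p_1,p_2,q_1,q_2\le\infty$ and $p_1\ne p_2$. Suppose that $q_1=1$ if $p_1=1$, and that $q_1=\infty$ if $p_1=\infty$. For $r\in\NN$ and $s<0$, define
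\begin{equation*}
\theta=\frac r{r-s},\qquad\frac1p=\frac{1-\theta}{p_1}+\frac\theta{p_2},\qquad\frac1q=\frac{1-\theta}{q_1}+\frac\theta{q_2}.
\end{equation*}
Then every $f\in W^r_{p_1,q_1}(\R^n)\cap\dot B^s_{p_2,q_2}(\R^n)$ satisfies
\begin{equation}\label{main_ineq}
\|f\|_{p,q}\le c\|\D^rf\|_{p_1,q_1}^{1-\theta}\|f\|_{\dot B^s_{p_2,q_2}}^\theta ,
\end{equation}
with $c$ independent of $f$.
\end{teo}

\begin{proof}
Put $d=1/p_1-1/p_2\ne0$. The number $p$ lies strictly between $p_1$ and $p_2$, so $1<p<\infty$.

\emph{Step 1.} Let $r=1$. We prove (\ref{main_ineq}) for all $f\in C^1\cap L^{p,q}\cap\dot B^s_{p_2,q_2}$ with $|\nabla f|\in L^{p_1,q_1}$.

Let $F(t)=t^{1/p}f^{**}(t)$. By (\ref{hardy}), $\|F\|_{(q)}<\infty$. Fix $N>1$ such that $N^{-1/p}+N^{-1/p'}\le1/4$. Then the function
\begin{equation*}
R(t)=2N^{-1/p}F(Nt)+2N^{-1/p'}F(t/N)
\end{equation*}
satisfies $\|R\|_{(q)}\le\frac12\|F\|_{(q)}$, and consequently
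\begin{equation}\label{absorb}
\|F\|_{(q)}\le2\|(F-R)_+\|_{(q)} .
\end{equation}

Multiply (\ref{basic}) by $t^{1/p}$, use $(P_hf)^{**}(t)\le t^{-1/p_2}\|P_hf\|_{p_2}$, and take $h=(\tau t)^{2\theta d}$. Since $1/p_1-1/p=\theta d$ and $1/p-1/p_2=(1-\theta)d$, we obtain
\begin{equation*}
(F(t)-R(t))_+\le\tau^{\theta d}A(t)+\tau^{(\theta-1)d}B(\tau t)\quad\text{for all }t,\tau>0,
\end{equation*}
where
\begin{equation*}
A(t)=\sqrt{2n}\,t^{1/p_1-1}I(t),\qquad B(u)=u^{(1-\theta)d}\|P_{u^{2\theta d}}f\|_{p_2}.
\end{equation*}
By (\ref{gradient}), $\|A\|_{(q_1)}\le c\|\nabla f\|_{p_1,q_1}$. As $1-\theta=-s\theta$, the substitution $h=u^{2\theta d}$ gives
\begin{equation*}
\|B\|_{(q_2)}=|2\theta d|^{-1/q_2}\|f\|_{\dot B^s_{p_2,q_2}} .
\end{equation*}
Lemma \ref{levels} and (\ref{absorb}) now yield
\begin{equation}\label{first_order}
\|f\|_{p,q}\le\|F\|_{(q)}\le c\|\nabla f\|_{p_1,q_1}^{1-\theta}\|f\|_{\dot B^s_{p_2,q_2}}^\theta .
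\end{equation}

\emph{Step 2.} Let $r$ and $f$ be as in the theorem. We may assume that $f\neq0$ and, by homogeneity, that $\|f\|_{\dot B^s_{p_2,q_2}}=1$. For $0\le k\le r$, define $a_k$ and $b_k$ by
\begin{equation*}
\frac1{a_k}-\frac1{p_2}=\frac{k-s}{r-s}\left(\frac1{p_1}-\frac1{p_2}\right),\qquad
\frac1{b_k}-\frac1{q_2}=\frac{k-s}{r-s}\left(\frac1{q_1}-\frac1{q_2}\right).
\end{equation*}
Then $(a_0,b_0)=(p,q)$ and $(a_r,b_r)=(p_1,q_1)$. For $k<r$, the number $a_k$ lies strictly between $p_1$ and $p_2$. In particular, all pairs $(a_k,b_k)$ are admissible, and $a_k\ne p_2$.

Fix $\varepsilon>0$, and set $w=P_{2\varepsilon}f\in C^\infty$ and $M_k=\|\D^kw\|_{a_k,b_k}$. Since $\D^rw\le P_{2\varepsilon}\D^rf$, (\ref{admissible}) gives $M_r\le c\|\D^rf\|_{p_1,q_1}$. Further, $P_\varepsilon f\in L^{p_1,q_1}\cap L^{p_2}$. Thus, by (\ref{semigroup}), (\ref{elementary}) and (\ref{admissible}),
\begin{equation*}
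(D^\nu w)^{**}(t)\le C(f,\varepsilon,\nu)\min(t^{-1/p_1},t^{-1/p_2})
\end{equation*}
for every $\nu$. Hence $M_k<\infty$ for $k<r$ as well.

Let $|\nu|=k<r$. By (\ref{lifting}), $\|D^\nu w\|_{\dot B^{s-k}_{p_2,q_2}}\le c$. So Step 1 applies to $D^\nu w$, with $(a_{k+1},b_{k+1},s-k)$ in place of $(p_1,q_1,s)$. For these data, $1-\theta$ becomes $(k-s)/(k+1-s)$ and $(p,q)$ becomes $(a_k,b_k)$. Summing (\ref{first_order}) over $|\nu|=k$, we find that
\begin{equation*}
M_k\le c\,M_{k+1}^{(k-s)/(k+1-s)},\qquad 0\le k<r .
\end{equation*}
The product of these exponents is $-s/(r-s)=1-\theta$. Therefore
\begin{equation*}
\|P_{2\varepsilon}f\|_{p,q}=M_0\le cM_r^{1-\theta}\le c\|\D^rf\|_{p_1,q_1}^{1-\theta},
\end{equation*}
where $c$ does not depend on $\varepsilon$.

Finally, $f\in L^1+L^\infty$, so $P_{1/j}f\to f$ almost everywhere as $j\to\infty$. By Fatou's lemma, $f^{**}\le\liminf_j(P_{1/j}f)^{**}$. A second application of Fatou's lemma, together with (\ref{hardy}), gives (\ref{main_ineq}).
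\end{proof}

\begin{rem}
The constant in (\ref{first_order}) is explicit. One can take $N=8^{\max(p,p')}$ and
\begin{equation*}
c=8\bigl(\sqrt{2n}\,L\bigr)^{1-\theta}|2\theta d|^{-\theta/q_2},
\end{equation*}
where $L=Np_1'$ if $p_1>1$ and $L=2\log N$ if $p_1=1$. We have not tried to optimize its behaviour as $p_1\to1+$; on this point see \cite[Remark 4.2]{KPL}.
\end{rem}

The choice $p_1=q_1=q_2=p$, $p_2=\infty$, $s=r-n/p$ in Theorem \ref{main} recovers the refined Sobolev inequality of \cite[Theorem 4.3]{KPL}.

\begin{teo}
Let $r\in\NN$, $1\le p<n/r$ and $p^*=np/(n-rp)$. If $f\in W^r_{p,p}(\R^n)\cap\dot B^{r-n/p}_{\infty,p}(\R^n)$, then
\begin{equation*}
\|f\|_{p^*,p}\le c\|\D^rf\|_p^{1-pr/n}\|f\|_{\dot B^{r-n/p}_{\infty,p}}^{pr/n}.
\end{equation*}
\end{teo}

\end{document}
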